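# An exact law for the onset of slow chaos in the Rulkov map

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bursting neuron model can be chaotic from spike to spike and still keep a regular rhythm. Jaquette, Kedia, Sander and Touboul observed that the Rulkov map loses this regularity near a crisis at $\alpha=4$, where some bursts end early, and estimated the frequency of these shortcuts with a heuristic random model. We prove a limit law for the map itself. Let $\mu\to0$ be the timescale ratio and let $\alpha=4+\lambda\mu$. For $\lambda<-4$, relaxation cycles never take a shortcut. For every $\lambda$, an ensemble released just before the crisis avoids the shortcut with probability tending to $\exp[-K(\lambda+4)_+]$, where $K\approx0.29$ is an explicit algebraic number. With a vanishing amount of noise, successive bursts become independent, and the silent intervals between them have an explicit two-point law. The transition thus takes place on the scale $\mu$, whereas the random model implies the scale $\mu^{2/3}$. At $\alpha=4$, slow chaos survives the limit of timescale separation.

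> When a slow variable carries a chaotic attractor past a crisis, each orbit has a brief opportunity to escape. Whether it does so decides between a long and a short burst. For a standard neuron model we compute the odds in closed form, together with the irregularity they produce in the rhythm.

## I. Introduction

Rhythmic neural circuits tolerate a good deal of irregularity. In the crab stomatogastric ganglion, spike patterns vary between bursts while the rhythm stays steady, and the rhythm can turn erratic once modulatory input is removed. Jaquette, Kedia, Sander and Touboul [1] named these behaviors *fast chaos* and *slow chaos*. They attributed the change to a relaxation cycle that runs through a crisis of a fast chaotic attractor. Their main example is the Rulkov map [2], in which a burst either runs its full course or ends early through a *shortcut*.

The evidence in [1] consists of simulations and of a model that replaces chaotic iterates by independent uniform samples. The main contribution of the present paper is a proof, for the Rulkov map itself, of an exact limit law for shortcuts. The law confirms the mechanism proposed in [1] and corrects its asymptotic predictions. The difficulty is that the fast map has a critical point, the escape happens at that point, and the slow drift is driven by the chaotic orbit.

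Section II fixes the measure of regularity and reviews related work. Section III describes the fast dynamics and states three theorems, which are proved in Section IV. Section V compares them with the random model and lists what remains open. The Appendix treats the parts of the cycle away from the crisis.

## II. Regular and irregular rhythms

Following [1], we measure regularity by the coefficient of variation $c_v$, the standard deviation divided by the mean, of the time between slow events. Our observable is the *silent interval*, from the end of one burst to the beginning of the next. Fast chaos corresponds to $c_v\to0$ as $\mu\to0$, and slow chaos to a positive limit.

Several ingredients of the problem are known. Just beyond a crisis of a fixed quadratic map, the escape rate grows like the square root of the parameter offset. This was found by Grebogi, Ott and Yorke [3] and applied to bursting by Medvedev [4]. Crises with noise [5] or with a drifting parameter [6,7] have been studied by scaling arguments and simulation. Rigorous laws for small holes exist for expanding maps, both fixed [8] and composed in a prescribed sequence [9]. Averaging theorems cover hyperbolic fast dynamics with feedback [10], and certain nonuniformly expanding dynamics without feedback [11]. None of these results covers the coupled passage studied here.

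## III. The Rulkov map at its crisis

We consider
$$
x_{n+1}=g(x_n)+y_n+\nu\mu\,\xi_n,\qquad y_{n+1}=y_n-\mu(x_n+1),\qquad g(x)=\frac{\alpha}{1+x^2},
$$
with $\alpha=4+\lambda\mu$ and $\lambda$ fixed. The $\xi_n$ are independent standard Gaussians, and $\nu=\nu(\mu)\to\nu_0\in[0,\infty)$. The case $\nu\equiv0$ is the deterministic map of [1].

A burst *ends* when $x\le-2$, and the next one *begins* when $x\ge0$. A burst is *long* if it ends with $y<-7/2$, and *short* otherwise. We write $S_j$ for the silent interval after the $j$th burst.

### A. The fast dynamics

For $\alpha=4$ and frozen $y$, the fixed points lie on the curve $y=x-4/(1+x^2)$. This curve has folds at $(x_+,y_+)\approx(-1.61,-2.72)$ and at $y_-\approx-4.06$. Let $x_s(y)<x_+$ be its lower, stable branch. Bursts begin near $y_+$, and $y$ then drifts downward. At $y=-3$ the fast map is
$$
f(x)=\frac{4}{1+x^2}-3,\qquad 0\mapsto1\mapsto-1\mapsto-1 .
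$$
The critical orbit lands on an unstable fixed point, which is the crisis. Put $\beta=1+\sqrt2$, so that $x_s(-3)=-\beta$.

**Lemma 1.** *The map $f$ preserves the probability density*
$$
\rho(x)=\frac{\sqrt{2\beta}}{\pi(x+\beta)\sqrt{1-x^2}}\quad\text{on }(-1,1),\qquad v:=\int(x+1)\rho\,dx=\sqrt{2\beta}-\sqrt2>0.78 .
$$
*There are $C$ and $\kappa<1$ such that, for $h$ of bounded variation on $[-1,1]$ and bounded $\psi$,*
$$
\Big|\int(\psi\circ f^r)\,h-\int h\int\psi\rho\Big|\le C\kappa^r\|h\|_{BV}\|\psi\|_\infty. \tag{1}
$$

*Proof.* Direct calculation gives
$$
\frac{|f'(x)|\sqrt{1-x^2}}{\sqrt{1-f(x)^2}}=\frac{\sqrt8}{1+x^2},\qquad f(x)+\beta=\frac{4(\beta^2-x^2)}{(1+x^2)(1+\beta^2)} .
$$
Since $1+\beta^2=\sqrt8\,\beta$, these identities yield $\rho(x)+\rho(-x)=|f'(x)|\rho(f(x))$, which is invariance. The normalization and the value of $v$ follow from $\int dx/((x+\beta)\sqrt{1-x^2})=\pi/\sqrt{\beta^2-1}$ and $\beta^2-1=2\beta$.

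In the coordinate $x=\cos\phi$, the first identity shows that $f$ has two smooth onto branches with slope at least $\sqrt2$ in modulus. For such maps, densities of bounded variation converge exponentially to the invariant one [12]. This gives (1). ∎

The density $\rho$ is the harmonic measure of $[-1,1]$ seen from $-\beta$, a classical source of invariant densities for rational maps.

### B. Main results

Let $G$ be a standard Gaussian, and define
$$
K=\frac{\pi\rho(0)}{4v}=\frac1{4(\beta-\sqrt\beta)}\approx0.2905,\qquad 
\Pi=\exp\Big[-K\,\mathbb E\Big(\lambda+4+\frac{4\nu_0}{\sqrt3}G\Big)_+\Big].
$$
With $\Theta(x)=\log\frac{|x+1|}{1+x^2}+\frac{2(1-x)}{1+x^2}$, define also
$$
T_S=\Theta(x_+)-\Theta(-\beta)\approx0.25,\qquad T_L=\Theta(x_+)-\Theta(x_s(y_-))\approx0.77 .
$$
We call $[-4,-2]\times[-4,-3]$ the *silent region*.

**Theorem 1 (no shortcuts).** *Let $\nu\equiv0$ and $\lambda<-4$. For small $\mu$, every orbit starting in the silent region has infinitely many bursts, and all are long. Moreover $\sup_j|\mu S_j-T_L|\to0$, uniformly in the starting point.*

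To describe the passage through the crisis, put $W=(y+3)/\sqrt\mu$ and
$$
\mathcal H(W)=\mathbb E\sqrt{\Big(\frac{\lambda+4}{2}-W^2+\frac{2\nu_0}{\sqrt3}G\Big)_+}\ .
$$
For $\nu_0=0$ and $\lambda>-4$, the graph of $\mathcal H$ is a semicircle.

**Theorem 2 (law of the passage).** *Let $W_0$ be fixed, and let $x_0$ have a fixed probability density on $(-1,1)$. The case $\nu\equiv0$ is allowed. Let $\tau$ be the time at which the burst ends. For each $t>0$,*
$$
\mathbb P(\sqrt\mu\,\tau>t)\longrightarrow\exp\Big[-\rho(0)\int_0^t\mathcal H(W_0-vu)\,du\Big].
$$
*The probability that the burst is long converges to the same expression with $t=\infty$. In particular, if $\nu_0=0$ and $W_0\ge\sqrt{(\lambda+4)_+/2}$, then*
$$
\mathbb P(\text{long})\longrightarrow e^{-K(\lambda+4)_+}.
$$

A small amount of noise lets us follow whole trajectories. It may be small enough to leave no trace in the limit.

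**Theorem 3 (law of the rhythm).** *Suppose $\nu\ge\mu^{1/2-\epsilon}$ for some $\epsilon\in(0,1/2]$, and start in the silent region. For each $k$, the vector $(\mu S_1,\dots,\mu S_k)$ converges in law to $k$ independent variables. Each equals $T_L$ with probability $\Pi$ and $T_S$ otherwise, according to whether the preceding burst is long or short.*

Letting $\mu\to0$ and then $k\to\infty$, the empirical coefficient of variation therefore tends to
$$
c_v=\frac{(T_L-T_S)\sqrt{\Pi(1-\Pi)}}{\Pi T_L+(1-\Pi)T_S}.
$$
For $\nu_0=0$, this is positive exactly when $\lambda>-4$. At $\alpha=4$ it gives $\Pi\approx0.313$ and $c_v\approx0.57$.

## IV. Statistics of the passage through the crisis

We first locate the set through which orbits escape. We then show that the surviving orbits have a regular density near that set, and identify this density by means of (1).

Throughout, $L=\log(1/\mu)$, and $\tilde O$ means $O$ up to a power of $L$. We fix a small $\delta>0$. The notation $A\lesssim B$ means $A\le\mu^{-C\delta}B$ for small $\mu$, with $C$ independent of $\delta$.

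Our probabilistic statements involve fewer than $\mu^{-2}$ steps. With probability $1-o(1)$, nothing changes if we replace $\xi_n$ by $0$ whenever $|\xi_n|>L$. Until Section IV E, $(\xi_n)$ is a fixed sequence bounded by $L$, and all estimates are uniform in it.

We take $|W_0|\le2L$ and follow the orbit for $N=\lfloor6L/\sqrt\mu\rfloor$ steps, plus $O(L)$ more when needed. Then $W_n=O(L)$ until the burst ends.

### A. The escape set

Let $-b(y)$ be the middle fixed point of $g+y$, and write $b_n=b(y_n)$. Substituting $y=-b-g(b)$ gives two exact identities:
$$
b_n+x_{n+1}=\frac{\alpha(b_n^2-x_n^2)}{(1+b_n^2)(1+x_n^2)}+\nu\mu\xi_n, \tag{2}
$$
$$
b_n-x_{n+1}=\Delta_n+\frac{\alpha x_n^2}{1+x_n^2}-\nu\mu\xi_n,\qquad \Delta_n=\frac{b_n\,[\,2(b_n-1)^2-\lambda\mu b_n]}{1+b_n^2}. \tag{3}
$$
At $(\alpha,y)=(4,-3)$ we have $b=1$ and $\partial_yb=1$. Hence, for $W_n=O(L)$,
$$
b_n=1+\sqrt\mu\,W_n+\tilde O(\mu),\qquad b_{n+1}-b_n=-\mu(x_n+1)+\tilde O(\mu^{3/2}),
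$$
and $\Delta_n=\mu(W_n^2-\lambda/2)+\tilde O(\mu^{3/2})$.

We measure the distance to the edge of the bursting interval, corrected for drift and for future noise, by
$$
d_n=b_n-|x_n|-\tfrac12\mu(x_n+1)+\zeta_n,\qquad \zeta_n=\nu\mu\sum_{j\ge0}2^{-j-1}\xi_{n+j}.
$$
Set
$$
H_n(W)=\frac{\lambda+4}2-W^2+\nu Z_n,\qquad Z_n=\xi_n-\sum_{j\ge1}2^{-j}\xi_{n+j}.
$$
Note that $H_n(W)\le O(L)$.

**Lemma 2.** *There is $C_0$ with the following properties.*

*(a) Suppose $d_0\ge\mu$ and $4x_k^2-\mu H_k(W_k)\ge\frac12\mu^{1+2\delta}$ for $k<n$. Then $d_k\ge\frac13\mu^{1+2\delta}$ for $k\le n$, and any $C_0L$ consecutive times in $[0,n]$ include one with $|x_k|\le1/2$.*

*(b) If $4x_k^2-\mu H_k(W_k)\le-\mu^{1+2\delta}$, the burst ends within $C_0L$ steps.*

*Proof.* Fix a small $c>0$. There are three cases for a single step.

If $|d_k|\le c$, then $x_{k+1}<0$. Using (2) and $2\zeta_k=\nu\mu\xi_k+\zeta_{k+1}$, we obtain
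$$
d_{k+1}=\big(2+O(|d_k|)+o(1)\big)d_k+\tilde O(\mu^{3/2}).
$$
If $|x_k|\le L\sqrt\mu$, then $x_{k+1}=1+\tilde O(\sqrt\mu)$, and (3) gives
$$
d_{k+1}=4x_k^2-\mu H_k(W_k)+\tilde O(\mu^{3/2}).
$$
If $d_k>c$ and $|x_k|>L\sqrt\mu$, both (2) and (3) are bounded below by a constant times $\mu L^2$. Thus $d_{k+1}\ge\mu$.

The lower bound in (a) follows by induction. Whenever $\frac13\mu^{1+2\delta}\le|d_k|\le c$, the next value has the same sign and is at least $3/2$ times larger in modulus. So $|d|$ exceeds $c$ within $O(L)$ steps.

From then on we compare with $f$ for a bounded number of steps. The map $f$ takes every point of $(-1,1)$ into $(-1/2,1/2)$, and attracts $[-2,-1)$ to $-\beta<-2$. The times needed are bounded on compact subsets. This completes (a) and proves (b). ∎

Without noise, the escape set is thus asymptotically the ellipse $8x^2+2(y+3)^2<(\lambda+4)\mu$.

### B. Expansion along surviving orbits

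Put
$$
a_k=\mu^{-1-2\delta}\big(4x_k^2-\mu H_k(W_k)_+\big).
$$
An orbit is *clear up to time $n$* if $d_0\ge\mu$ and $a_k\ge1/2$ for all $k<n$. Such an orbit satisfies Lemma 2(a). In particular $|x_k|\le1+\tilde O(\sqrt\mu)$, and also $|x_k|\ge\frac13\mu^{1/2+\delta}$ for $k<n$.

We vary $x_0=\theta$ with $y_0$ fixed, and write $\partial$ for $d/d\theta$. Let
$$
X_n=\partial x_n,\qquad \sigma_n=\frac{\partial y_n}{X_n},\qquad J_n=\frac{X_{n+1}}{X_n}=g'(x_n)+\sigma_n,\qquad D_{k,n}=\Big|\frac{X_n}{X_k}\Big| .
$$
Expansion will be measured in the metric $Q^{-1/2}dx$, where
$$
q_n=b_n^2-x_n^2,\qquad Q_n=|q_n|+\mu L^3 .
$$
This regularizes the usual singular metric of a postcritically finite map. The recovery of derivative after a close approach to $0$ is in the spirit of Benedicks and Carleson [13].

**Lemma 3.** *On an orbit clear up to time $n$, for $k\le n$,*
$$
D_{k,n}\ge\mu^{2\delta}\,1.2^{\,n-k}\sqrt{Q_n/Q_k},\qquad D_{k,n}\gtrsim Q_n/Q_k, \tag{4}
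$$
$$
|\sigma_n|\lesssim\frac{\mu}{\sqrt{Q_n}},\qquad U_n:=\sum_{k<n}\frac1{|x_k|Q_kD_{k,n}}\lesssim\frac1{Q_n},\qquad \frac{|\partial X_n|}{X_n^2}\lesssim\frac1{Q_n}. \tag{5}
$$

*Proof. One step.* Multiplying (2) and (3) gives
$$
q_{j+1}=m_j^2q_j+O(\mu L^2),\qquad m_j^2=\frac{\alpha^2x_j^2}{(1+b_j^2)(1+x_j^2)^2},\quad m_j\ge0 . \tag{6}
$$
We have $m_j^2\le2+o(1)$ and $|g'(x_j)|\ge(\sqrt2-o(1))m_j$. If $|x_j|\ge1/2$, then $m_j^2\ge1.2$. If $|x_j|\le1/2$, then $m_j^2\ge5x_j^2$ and $Q_j\ge1/2$.

Put $r_j^2=Q_{j+1}/Q_j$ and $\vartheta_j=\min\{1,|x_j|/(L^2\sqrt\mu)\}$. By (6), $Q_{j+1}\le m_j^2|q_j|+(1+o(1))\mu L^3$. In both ranges of $|x_j|$ this gives $r_j\le(1+o(1))m_j/\vartheta_j$ and $r_j^2\le2+o(1)$. Therefore
$$
|g'(x_j)|\ge(\sqrt2-o(1))\,\vartheta_jr_j\ge(1-o(1))\,\vartheta_jr_j^2. \tag{7}
$$

*Products.* We always have $\vartheta_j\ge\mu^{3\delta/2}$. If $\vartheta_j<1$, then $Q_{j+1}=O(\mu L^4)$. Since $Q$ grows by a factor of at most $2+o(1)$ per step, such times are at least $L$ apart. Thus
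$$
\prod_{k\le j<n}\vartheta_j\ge\mu^{3\delta/2}e^{-3\delta(n-k)/2}.
$$
Assume inductively that $|J_j/g'(x_j)-1|\le\mu^{1/4}$ for $j<n$. The first inequality of (7) then gives the first bound in (4). Since $\partial y_n=-\mu\sum_{k<n}X_k$, we obtain
$$
|\sigma_n|\le\mu\sum_{k<n}D_{k,n}^{-1}\le C\mu^{1-2\delta}Q_n^{-1/2}.
$$
If the orbit is clear for one more step, then $|x_n|\sqrt{Q_n}\ge\mu^{1/2+\delta}/C$. Hence $|\sigma_n/g'(x_n)|\le\mu^{1/4}$, which closes the induction.

For $n-k\le4L$, the second bound in (4) follows from the second inequality of (7). For $n-k>4L$ it follows from the first bound, because $1.2^{4L}>\mu^{-0.7}$ and $Q_n/Q_k\le C/\mu$.

*The sum $U_n$.* A term with $|x_k|\ge1/2$ is $\lesssim1/Q_n$ by (4). If $|x_k|<1/2$, then $Q_{k+1}\lesssim x_k^2$, so $D_{k,n}=|J_k|D_{k+1,n}\gtrsim Q_n/|x_k|$. Such a term is again $\lesssim1/Q_n$. This handles the $O(L)$ terms with $n-k\le10L$. For the others, use $|x_k|Q_k\ge\mu$, the first bound in (4), and $1.2^{10L}>\mu^{-1.8}$.

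*Distortion.* We claim that $|\partial J_k/J_k|\le C_1|X_k|/(|x_k|Q_k)$ for an absolute constant $C_1$. Assume this for smaller indices. Differentiating $\sigma_k=-\mu\sum_{j<k}\prod_{j\le i<k}J_i^{-1}$ gives
$$
|\partial\sigma_k|\le\mu\sum_{j<k}D_{j,k}^{-1}\cdot C_1|X_k|U_k\lesssim\sqrt\mu\,|X_k|/Q_k .
$$
So $|\partial\sigma_k|\le|X_k|/Q_k$ for small $\mu$. The claim follows from $\partial J_k=g''(x_k)X_k+\partial\sigma_k$ and $|J_k|\ge|x_k|$. Summing over $k$ gives $|\partial X_n|/X_n^2\le C_1U_n$. ∎

### C. The density of surviving orbits

We remove orbits gradually, so that no boundary terms arise. Let $\chi$ be $0$ on $(-\infty,1]$, $1$ on $[2,\infty)$, and linear in between. Define
$$
\omega_n=\prod_{k<n}\chi(a_k),\qquad \tilde\omega_n=\prod_{k<n}\chi(2a_k).
$$
If $d_0\ge\mu$, both weights are carried by clear orbits. Also $\tilde\omega_n=1$ wherever $\omega_n>0$.

The factors differ from $1$ only when $|x_k|\le L\sqrt\mu$. There $|\partial a_k|\lesssim|X_k|/(|x_k|Q_k)$. Hence (5) gives, almost everywhere on clear orbits,
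$$
|\partial\omega_n|+|\partial\tilde\omega_n|+|\partial W_n|\lesssim|X_n|/Q_n. \tag{8}
$$

Call $p\ge0$ *admissible* if it is $C^2$, has support in $\{d_0\ge\mu\}$, and satisfies $\|p\|_1\le1$ and $\|p'\|_1+\|p''\|_1\le\mu^{-4}$. Let $\Phi:\mathbb R\to[-1,1]$ be $1$-Lipschitz. Denote by $h_n^\Phi$ the density of the image of $p\,\omega_n\Phi(W_n)\,d\theta$ under $x_n$, and by $M_n^\Phi$ its integral. We omit $\Phi$ when $\Phi=1$. Put
$$
e_n=\min\Big\{\sup_{\operatorname{supp}p}Q_0,\ 1.2^{-n}\Big\},\qquad n_0=\lceil30L\rceil,\qquad I_\eta=[-1+\eta,1-\eta].
$$

The next proof uses the integration by parts criterion for densities familiar from Malliavin calculus [14].

**Lemma 4.** *Let $p$ be admissible and $\mu^{1/4}\le\eta\le1/2$. Then*
$$
\|h_n^\Phi\|_{BV(I_\eta)}\lesssim\frac{1+e_n\|p'\|_1}{\eta},\qquad M_n-M_{n+1}\lesssim\sqrt\mu\,(1+e_n\|p'\|_1). \tag{9}
$$
*For $n\ge n_0$, the function $h_n^\Phi$ has Lipschitz constant $\lesssim1$ on $[-1/2,1/2]$.*

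*Proof.* Let $F=p\,\omega_n\Phi(W_n)$. The function $F/X_n$ is Lipschitz with compact support. For a test function $\psi$,
$$
\int\psi'h_n^\Phi\,dx=\int\psi'(x_n)F\,d\theta=-\int\psi(x_n)\,\partial(F/X_n)\,d\theta .
$$
So $(h_n^\Phi)'$ is the image of $\partial(F/X_n)\,d\theta$ under $x_n$. By (4), $1/|X_n|\lesssim e_n/Q_n$. Together with (5) and (8), this gives
$$
|\partial(F/X_n)|\lesssim Q_n^{-1}\,(p+e_n|p'|)\,\mathbf 1_{\{\omega_n>0\}}. \tag{10}
$$
Since $Q_n\ge\eta$ when $x_n\in I_\eta$, we obtain the variation bound, and with it a supremum bound. The bound on $M_n-M_{n+1}$ follows because weight is lost only where $|x_n|\le L\sqrt\mu$.

This argument also works with $\tilde\omega_n$ in place of $\omega_n$, and it needs only that $p$ be Lipschitz. For $n\ge n_0$ we have $e_n\le\mu^5$. Applying the argument to $(p+e_n|p'|)\tilde\omega_n$ shows that the image of this measure has density $\lesssim1$ on $[-1/2,1/2]$. By (10), the same bound holds for $|(h_n^\Phi)'|$. ∎

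Let $n_1=n_0+\lceil(C_0+2)L\rceil$. For a Lipschitz function, write $\|\psi\|$ for its supremum plus its Lipschitz constant.

**Lemma 5.** *There is $s>0$, independent of $\delta$, such that for admissible $p$ and $n_1\le n\le N$,*
$$
\Big|\int\psi h_n^\Phi-M_n^\Phi\int\psi\rho\Big|\le\mu^s\|\psi\|, \tag{11}
$$
$$
|h_n^\Phi(x)-M_n^\Phi\rho(0)|\le\mu^{s/4}\qquad\text{for }|x|\le L\sqrt\mu. \tag{12}
$$

*Proof.* Put $r=\lfloor L/10\rfloor$ and $k=n-r$. The Lipschitz constant of $f$ is less than $e$, and each true step differs from $f$ by $\tilde O(\sqrt\mu)$. Hence $|x_n-f^r(x_k)|\le\mu^{1/3}$. Between times $k$ and $n$, both the change in $W$ and the lost mass are $\lesssim\sqrt\mu$. Therefore
$$
\int\psi h_n^\Phi=\int(\psi\circ f^r)\,h_k^\Phi+O(\mu^{1/3})\|\psi\|,\qquad M_n^\Phi=M_k^\Phi+O(\mu^{1/3}).
$$

Choose $s_0\in(0,1/2]$ with $\kappa^r\le C\mu^{s_0}$, and put $\eta=\mu^{s_0/2}$. We first bound the mass outside $I_\eta$. If a clear orbit has $x_k\notin I_\eta$, then $|q_k|\le3\eta$. Let $j<k$ be the last time with $|x_j|\le1/2$. Lemma 2 gives $k-j\le C_0L+1$, so $j\ge n_0$.

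For $j<i<k$, equation (6) shows that $|q_i|>3\eta$ implies $|q_{i+1}|>3\eta$. Thus $|q_{j+1}|\le3\eta$, which forces $|x_j|\le2\sqrt\eta$. Summing the supremum bound from (9) over the possible $j$, we find that the mass outside $I_\eta$ is $\lesssim\sqrt\eta$.

On $I_\eta$ we apply (1) and (9), with an error $\lesssim\mu^{s_0}\eta^{-1}\|\psi\|$. This proves (11) with $s=s_0/5$, once $\delta$ is small.

For (12), take $\psi$ to be a triangular bump at $0$ with integral $1$ and half-width $\mu^{s/3}$. Then $\|\psi\|=O(\mu^{-2s/3})$. Combine (11) with the Lipschitz bound of Lemma 4. ∎

### D. The survival probability

Let $\bar W_k=W_0-v\sqrt\mu\,k$ and $R_k=\sqrt{H_k(\bar W_k)_+}$. We take $\delta\le s/16$.

**Proposition 6.** *For admissible $p$, uniformly in $n_1\le n\le N$,*
$$
M_n=M_{n_1}\exp\Big[-\rho(0)\sqrt\mu\sum_{k<n}R_k\Big]+o(1).
$$
*Apart from a total mass $o(1)$, the following also holds. For $n_1\le k<N$, the measure $p(\omega_k-\omega_{k+1})\,d\theta$ is carried by bursts ending between times $k$ and $k+C_0L$. The measure $p\,\omega_N\,d\theta$ is carried by long bursts.*

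*Proof.* We first control the slow variable. Let $V_n=\int p\,\omega_n(W_n-\bar W_n)^2\,d\theta$. Then $V_{n_1}=\tilde O(\mu)$ and
$$
V_{n+1}\le V_n-2\sqrt\mu\int p\,\omega_n\,(W_n-\bar W_n)(x_n+1-v)\,d\theta+O(\mu).
$$
Apply (11) with truncations of $\Phi=(W-\bar W_n)/(CL)$ and $\psi=x+1-v$. Since $\int\psi\rho=0$, the integral is $\tilde O(\mu^s)$. Summing over $n$ gives $V_n=\tilde O(\mu^s)$.

Now take $\Phi=\min\{1,|W-\bar W_n|\}$. Then $M_n^\Phi\le\sqrt{V_n}$, so (12) gives $h_n^\Phi\le2\mu^{s/4}$ for $|x|\le L\sqrt\mu$. Hence the set
$$
\{\,|x_n|\le L\sqrt\mu,\ \ |W_n-\bar W_n|\ge\mu^{s/8}\}
$$
has mass $\tilde O(\mu^{1/2+s/8})$ under $p\,\omega_n\,d\theta$.

For the other orbits with $|x_n|\le L\sqrt\mu$, we have $H_n(W_n)=H_n(\bar W_n)+O(L\mu^{2\delta})$. This has two consequences.

- If $2|x_n|\ge\sqrt\mu\,(R_n+L\mu^\delta)$, then $\chi(a_n)=1$.
- If $2|x_n|\le\sqrt\mu\,(R_n-L\mu^\delta)$, then $\chi(a_n)=0$ and Lemma 2(b) applies.

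By (12),
$$
M_n-M_{n+1}=\rho(0)\sqrt\mu\,R_nM_n+\tilde O(\mu^{1/2+\delta}),
$$
and all but $\tilde O(\mu^{1/2+\delta})$ of this loss comes from true escapes. Over $N$ steps the errors total $\tilde O(\mu^\delta)$. Also $\sum\mu R_n^2$ and $\sqrt\mu\sum_{k<n_1}R_k$ are $\tilde O(\sqrt\mu)$. Iterating the recursion gives the formula for $M_n$.

Finally, $\bar W_N\le-2L$ and $V_N\to0$. So all but $o(1)$ of the remaining mass has $W_N\le-L-1$. By Lemma 2(a), these orbits have recently visited $\{|x|\le1/2,\ W\le-L\}$. Their bursts are long by Appendix C. ∎

### E. Proofs of the theorems

We now restore the randomness of the noise. For $n=\lfloor t/\sqrt\mu\rfloor$ and fixed $W_0$, we claim that
$$
\sqrt\mu\sum_{k<n}R_k\longrightarrow\int_0^t\mathcal H(W_0-vu)\,du\quad\text{in probability}. \tag{13}
$$
Indeed, cutting the series for $Z_k$ after $2L$ terms changes the sum by $o(1)$. The summands then become independent at distance greater than $2L$, so the variance is $\tilde O(\sqrt\mu)$.

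The limiting law of $Z_k$ is Gaussian with variance $4/3$. Thus $W\mapsto\mathbb E\sqrt{H_k(W)_+}$ converges to $\mathcal H$. These functions decrease in $|W|$ and have uniformly Gaussian tails, so their Riemann sums converge. This proves (13).

The same argument covers $n=N$, with $t=\infty$. If instead $W_0\in[L/2,2L]$, it gives
$$
\rho(0)\sqrt\mu\sum_{k<N}R_k\longrightarrow\frac{\rho(0)}v\int_{\mathbb R}\mathcal H=-\log\Pi, \tag{14}
$$
because $\int_{\mathbb R}\sqrt{(B-W^2)_+}\,dW=\frac\pi2B_+$.

*Proof of Theorem 1.* By Appendices A and B, each burst reaches a point with $W=L+O(1)$ and $d\ge\mu$. Since $H_k\le(\lambda+4)/2<0$, the hypothesis of Lemma 2(a) holds automatically. Hence $x+1\ge-\tilde O(\sqrt\mu)$ at every step, and $x+1\ge1/2$ at least once in every $C_0L$ steps.

So $y$ drifts down until the orbit meets $\{|x|\le1/2,\ W\le-L\}$. By Appendix C the burst ends at $y_-+o(1)$, and Appendix A gives $\mu S_j=T_L+o(1)$. All these estimates are uniform, and the argument repeats for the next burst. ∎

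*Proof of Theorem 2.* By approximation in $L^1$, we may assume that the initial density $p$ is smooth with compact support in $(-1,1)$. It is then admissible, and (9) gives $M_{n_1}\to1$. Proposition 6 yields
$$
\mathbb P(\tau>n)\ge\mathbb EM_n-o(1),\qquad \mathbb P(\tau\le n+C_0L)\ge1-\mathbb EM_n-o(1).
$$
It also gives $\mathbb P(\text{long})=\mathbb EM_N+o(1)$, since bursts ending by time $N+C_0L$ are short. Now apply (13). ∎

*Proof of Theorem 3.* Condition on the past at the stopping time given by Appendix B, and call the next time $0$. Then $W_0=L+O(1)$ is known, and $x_0$ is Gaussian with standard deviation $\nu\mu\ge\mu^{3/2-\epsilon}$. Cut off its tails smoothly within $L$ standard deviations. This gives an admissible $p$ of mass $1-o(1)$, with $\|p'\|_1=O(1/(\nu\mu))$.

This narrow ensemble may fall close to $0$ before it has spread, so $M_{n_1}$ need not be near $1$. We handle this by one restart. For $k<n_1$ we have $H_k(W_k)<0$, so $a_k$ depends only on $x_k$. Using auxiliary randomness, stop the orbit at time $k<n_1$ with probability $1-\chi(a_k)$.

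Given the later noise, the orbits that are not stopped have law $p\,\omega_{n_1}d\theta$, up to mass $o(1)$. By Proposition 6 and (14),
$$
\mathbb P(\text{long, not stopped})=\Pi\,\mathbb P(\text{not stopped})+o(1).
$$

If the orbit is stopped at time $k$, then $|x_k|\le\sqrt\mu$, and $\xi_k$ is independent of this decision. Restart from the Gaussian law of $x_{k+1}$, cut off as before. By (3), the new density is admissible and $Q_0=O(\mu L^3)$ on its support. Now (9) gives
$$
M_0-M_{n_1}\lesssim\sqrt\mu\,(1+1/\nu)\le2\mu^\epsilon .
$$
For $\delta$ small compared with $\epsilon$, it follows that $M_{n_1}\to1$. The conditional probability of a long burst is again $\Pi+o(1)$.

Thus each burst is long with probability $\Pi+o(1)$, uniformly in its past. Up to probability $o(1)$, long bursts end at $y_-+o(1)$ and short ones at $-3+o(1)$. Appendix A converts these levels into silent intervals $T_L$ and $T_S$ on the slow timescale. Each cycle takes $O(L/\mu)$ steps, and induction over the first $k$ bursts completes the proof. ∎

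## V. Discussion

The onset of shortcuts was located in [1] by comparing the second image of the critical line with the unstable fixed point. Theorems 1 and 2 make this criterion rigorous and place the onset at $\alpha=4-4\mu+o(\mu)$. For $\mu=0.01$ the leading terms give $3.96$. This lies between the values $3.95$ and $3.98$ at which [1] shows regular and irregular bursting.

The frequency of shortcuts behaves differently from the prediction in [1]. In that model, the chance of escape per step is proportional to the length by which the fast range overshoots the unstable point. For $\alpha-4=O(\mu)$, the overshoot is $O(\mu)$ and lasts $O(\mu^{-1/2})$ steps. The predicted shortcut probability therefore tends to zero throughout this window, and becomes appreciable only at $\alpha-4\sim\mu^{2/3}$.

The true rate is the square root of the overshoot, as in the static theory [3]. The limiting shortcut probability already rises from $0$ to $1$ as $\lambda$ goes from $-4$ to $+\infty$. In particular, the conclusion in [1] that every fixed $\alpha$ eventually shows only fast chaos must exclude $\alpha=4$, where about $69\%$ of the orbits in the ensembles above take the shortcut.

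The formula for $\Pi$ also identifies the relevant noise level. Noise of amplitude $o(\mu)$ does not change the law. Noise of amplitude comparable to $\mu$ rounds off the corner at $\lambda=-4$.

Three limits of these results should be noted.

1. Without noise, the probability law is proved for ensembles released near the crisis. Orbits arriving from the start of a burst first cross periodic windows of the fast map, and we do not control their distribution. The noise in Theorem 3 supplies that control.
2. Our regularity statements concern silent intervals. Regularity of the full period would also require averaging across those windows.
3. The theorems are asymptotic and concern $\alpha-4=O(\mu)$. They give no error bound for a specific $\mu$.

## Appendix: The rest of the relaxation cycle

We assume $|\xi_n|\le L$, fix a small $\eta>0$, and let $\mu\to0$ before $\eta\to0$. Write $w=y+3$ and $z=x+y+4$. The identity
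$$
\frac4{1+x^2}-2x-4=-\frac{2x(x+1)^2}{1+x^2}
$$
has two consequences:
$$
z_{n+1}\ge2z_n-O(\mu L)\ \text{ if }x_n\le0,\qquad b(y)\ge y+4-O(\mu). \tag{15}
$$

### A. The silent phase

Start with $x\in[-5,-2]$ and $y=y_0\in[-4.1,-2.9]$. The frozen map is increasing on $x\le0$ and attracts these points to $x_s(y)$. The multiplier of this branch lies in a compact subset of $(0,1)$ for $-4.2\le y\le y_+-\eta$. After $O(L)$ steps, the orbit therefore stays within $O(\mu L)$ of the branch until $y$ reaches $y_+-\eta$. During this time, $y$ follows a perturbed Euler scheme for $\dot y=-(x_s(y)+1)$.

Afterwards, $y$ increases by at least $\mu/10$ per step as long as $x\le-1.1$. Once $y\ge y_++\eta$, such an $x$ increases by at least $\eta/2$ per step. So $x>-1.1$ occurs within $O(\eta/\mu)$ steps, with $y=y_++O(\eta)$. Then $z>0.1$, and (15) gives $x\ge0$ after boundedly many further steps.

The next burst thus begins at $y_++o(1)$. Its waiting time $S$ satisfies
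$$
\mu S=\int_{x_s(y_0)}^{x_+}\frac{1+8x/(1+x^2)^2}{-(x+1)}\,dx+o(1)=\Theta(x_+)-\Theta(x_s(y_0))+o(1).
$$

### B. Descent to the crisis

Suppose $L\sqrt\mu/2\le w\le0.3$, and call a time with $x_n\ge0$ a *spike*. Every iterate satisfies $x_n\le1+w_n+O(\mu L)$. Hence, at a spike,
$$
z_{n+1}\ge\frac{2w_n^2(1+w_n)}{2+2w_n+w_n^2}-O(\mu L)\ge0.9\,w_n^2 .
$$
By (15), $z$ then grows by a factor of at least $1.9$ per step until the next spike. That spike occurs within $O(L)$ steps. Since $z>0$, the burst does not end in between.

We have $x+1=z-w$. The sum of $x+1$ from one spike up to the time before the next is therefore at least
$$
1-w\Big(1+\frac{\log(1/(0.9w))}{\log1.9}\Big)-o(1)\ge0.05 .
$$
Here the subtracted term increases with $w$ and is below $0.92$ at $w=0.3$. Thus $y$ decreases by at least $\mu/20$ between spikes.

Within $O(L/\mu)$ steps there is a first spike with $W\le L+1$, and it has $W\ge L$. This is a stopping time. At the following step, $b+x\ge z-O(\mu)\ge0.8\mu L^2$ by (15), and $b-x\ge0.8\mu L^2$ by (3). Hence $d\ge\mu$, whatever the noise values bounded by $L$.

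### C. Completion of a long burst

For $y_-+\eta\le y\le-3-L\sqrt\mu/2$, we have $b<1$ and $\Delta\ge cw^2\gg\mu L$. We also have $g'(-b)\ge1+c$, for some $c=c(\eta)>0$.

If $c_1=c_1(\eta)$ is small, the condition $|x|\le b-c_1\Delta$ is preserved. On the upper side, (3) gives $b_{n+1}-x_{n+1}\ge\Delta_n-O(\mu L)$. On the lower side, the main term of (2) decreases with $|x_n|$, so
$$
b_{n+1}+x_{n+1}\ge(1+c/2)\,c_1\Delta_n-O(\mu L).
$$
Both bounds exceed $c_1\Delta_{n+1}=c_1\Delta_n+O(\mu)$.

Points with $|x|\le1/2$ and $-O(L)\le W\le-L$ satisfy this condition. While it holds, $x+1\ge1-b$ is bounded below by a constant times $|w|$. So $y$ decreases to $y_-+\eta$ in $O(L/\mu)$ steps.

Near $y_-$, any value $x\le-0.9$ ends the burst within two steps. While $x>-0.9$, the variable $y$ decreases by at least $\mu/10$ per step. Once $y\le y_--\eta$, such an $x$ decreases by at least $\eta/2$ per step. The burst therefore ends at $y=y_-+O(\eta)$.
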